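\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\proof{\smallskip\noindent {\it Proof: \ }}
\def\endproof{\hfill$\square$\medskip}
\def\m{{\mathfrak{M}}}

\newcommand{\field}{{\bf k}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ext}{Ext}

\title{Linear sections of face rings with singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Novik and Swartz that determines
when a generic linear section of a face ring has finite local cohomology.
It rests on one change of coordinates at each point of the section.
\end{abstract}

\section{Introduction}

Reisner's criterion \cite{Reisner} reads the Cohen--Macaulay property of a
face ring off the links of the complex: no link may have reduced cohomology
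below its top dimension. A face whose link has such cohomology is called
singular. Schenzel \cite{Sch} showed that a pure complex has a Buchsbaum face
ring exactly when no nonempty face is singular. Novik and Swartz \cite{NS}
then treated singular faces of any dimension. They proved that all singular
faces have dimension below $m$ precisely when dividing the face ring by $m$
generic linear forms leaves a ring with finite local cohomology.

We know of two earlier proofs. The one in \cite{NS} starts from Gr\"abe's
description of the local cohomology of a face ring \cite{Grabe} and, through
three inductions, computes the Hilbert functions of the local cohomology
modules of the quotient in negative degrees. The other, due to Miller, Novik,
and Swartz \cite[Sections 6 and 7]{MNS}, is the closest to ours. It uses
localization and Reisner's criterion to turn the condition on links into a
bound on the dimensions of certain $\Ext$ modules (see also \cite{VZ}). Its
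main step is a Bertini-type theorem, together with a converse, which carries
that bound through one generic hyperplane section at a time. Local duality
finishes the argument.

The purpose of this note is to show that the main step of \cite{MNS} can be
replaced by linear algebra. Near a point with support $F$, the equations of a
face ring do not involve the variables indexed by $F$. At a nonzero point of
the section there are more than $m$ such variables, so all $m$ linear equations
can be solved at once without disturbing the other equations. What is left is
a polynomial ring over the face ring of the link of $F$. No induction, long
exact sequence, or prime avoidance is needed, and genericity becomes an
explicit rank condition. On the other hand, we do not recover the Hilbert
functions of \cite{NS} or the results of \cite{MNS} on arbitrary modules.
Section \ref{prelim} states the theorem and the two classical results that we
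use. Section \ref{isolated} contains an example, and Section \ref{proof} the
proof.

\section{Preliminaries} \label{prelim}

Our general references are \cite{BrHe, St96}. Fix an infinite field $\field$,
an integer $m\geq 0$, and a pure simplicial complex $\Delta$ of dimension $d-1$
on $[n]=\{1,\dots,n\}$. Write $S=\field[x_1,\dots,x_n]$,
$\m=(x_1,\dots,x_n)$, and $x_G=\prod_{j\in G}x_j$ for $G\subseteq[n]$.
The {\it face ring} is $\field[\Delta]=S/I_\Delta$, where
$I_\Delta=(x_G : G\notin\Delta)$. The {\it link} $\lk F$ of a face $F$ consists
of the sets $G\subseteq[n]\setminus F$ with $F\cup G\in\Delta$. Thus
$$
\field[\lk F]=\field[x_j : j\notin F]/I_{\lk F}, \qquad
I_{\lk F}=(x_G : G\subseteq [n]\setminus F,\ F\cup G\notin\Delta).
$$
Following \cite{NS}, a face $F$ is {\it singular} if
$\tilde H^i(\lk F;\field)\neq 0$ for some $i<d-1-|F|$, and {\it nonsingular}
otherwise. The {\it singularity dimension} of $\Delta$ is the largest dimension
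of a singular face, or $-\infty$ if there is none. A graded quotient $R$ of $S$
has {\it finite local cohomology} if $\dim_\field H^i_\m(R)<\infty$ for every
$i$ smaller than the Krull dimension of $R$.

The {\it support} of a point $p\in\field^n$ is $s(p)=\{j : p_j\neq 0\}$, and
$\field^F$ is the subspace of points with $s(p)\subseteq F$. We write $M_p$ for
the localization of an $S$-module $M$ at the maximal ideal of $p$. The depth of
a graded ring is taken at its irrelevant ideal.

Call linear forms $\theta_1,\dots,\theta_m\in S$ {\it generic} if
\begin{equation} \label{rank}
(\theta_1,\dots,\theta_m):\field^F\to\field^m \ \mbox{ has rank } \
\min(m,|F|) \ \mbox{ for every } F\in\Delta.
\end{equation}
This is a variant of the Kind--Kleinschmidt condition for linear systems of
parameters \cite{KK}. It holds on a nonempty Zariski open set, and in particular
whenever all square submatrices of the coefficient matrix are invertible. Hence
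forms that are generic in the sense of \cite{NS} satisfy (\ref{rank}), and the
following statement contains \cite[Theorem 2.1]{NS}.

\begin{theorem} \label{main}
Let $\Delta$ be a pure complex of dimension $d-1$, and let
$\theta_1,\dots,\theta_m$ be any linear forms satisfying {\rm(\ref{rank})}.
Then $\field[\Delta]/(\theta_1,\dots,\theta_m)$ has finite local cohomology
if and only if $\Delta$ has singularity dimension less than $m$.
\end{theorem}

The first result that we quote is Reisner's criterion \cite{Reisner}.

\begin{theorem} {\rm {\bf [Reisner]}} \label{Reisner}
The face ring of a simplicial complex $\Gamma$ is Cohen--Macaulay if and only if
$\tilde H^i(\lk_\Gamma G;\field)=0$ for all $G\in\Gamma$ and all
$i<\dim\lk_\Gamma G$.
\end{theorem}

We apply it to $\Gamma=\lk F$. Here $\lk_\Gamma G=\lk(F\cup G)$ has dimension
$d-1-|F\cup G|$ by purity, and $\field[\Gamma]$ has Krull dimension $d-|F|$.
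So the criterion reads
\begin{equation} \label{links}
\depth\field[\lk F]\geq d-|F| \iff
\mbox{every face containing $F$ is nonsingular.}
\end{equation}
The second result is local duality, in the following two forms
\cite[Sections 3.5 and 3.6]{BrHe}.

\begin{theorem} {\rm {\bf [Grothendieck]}} \label{duality}
{\rm (a)} If $M$ is a finitely generated graded $S$-module, then $H^i_\m(M)$ is,
up to a shift in degree, the graded $\field$-dual of $\Ext^{n-i}_S(M,S)$.

{\rm (b)} If $N\neq 0$ is a finitely generated module over a regular local ring
$T$ of dimension $n$, then $\depth N$ is the least $i$ with
$\Ext^{n-i}_T(N,T)\neq 0$.
\end{theorem}

\section{Isolated singularities} \label{isolated}

A small example shows what condition (\ref{rank}) does; the proof does not
depend on it. Let $\field$ be algebraically closed and let $\Delta$ have facets
$\{1,2,5\}$ and $\{3,4,5\}$. Its only singular face is the vertex $5$, and
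$$
\field[\Delta]=B[x_5], \quad \mbox{where} \quad
B=\field[\lk\{5\}]=\field[x_1,\dots,x_4]/(x_1x_3,\,x_1x_4,\,x_2x_3,\,x_2x_4).
$$
The ring $\field[\Delta]$ fails to be Cohen--Macaulay exactly along the
$x_5$-axis.

For $m=1$, condition (\ref{rank}) says that every variable occurs in $\theta$.
The hyperplane $\theta=0$ then meets the $x_5$-axis only at the origin, and
solving for $x_5$ gives $\field[\Delta]/(\theta)\cong B$. This is the coordinate
ring of two planes that meet in a point. Its depth is $2$ at every nonzero
point, so it has finite local cohomology by Lemma~\ref{points} below.

In contrast, the hyperplane of $\theta=x_1+x_3$ contains the $x_5$-axis. The
class of $x_1$ in $B/(\theta)$ is nonzero and is annihilated by $x_1,\dots,x_4$.
Hence the two-dimensional ring $\field[\Delta]/(\theta)=(B/(\theta))[x_5]$ has
depth $1$ at $(0,0,0,0,1)$, and by the same lemma it does not have finite local
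cohomology. Since this $\theta$ is a nonzerodivisor, (\ref{rank}) cannot be
replaced by the assumption that the forms are a regular sequence.

\section{Proof} \label{proof}

Extending $\field$ changes neither ranks, nor Krull dimensions, nor the vector
space dimensions of simplicial and local cohomology. We therefore assume that
$\field$ is algebraically closed. Put
$R=\field[\Delta]/(\theta_1,\dots,\theta_m)$, and let
$$
X=\{p\in\field^n \, : \, s(p)\in\Delta,\ \theta_1(p)=\dots=\theta_m(p)=0\}
$$
be the zero set of the ideal defining $R$. It is the union of the linear spaces
$X\cap\field^F$ for $F\in\Delta$, and by (\ref{rank}) these have dimension
$\max(|F|-m,0)$. Hence $R$ has Krull dimension $\max(d-m,0)$, and for every
face $F$,
\begin{equation} \label{supports}
\mbox{$F$ contains the support of a nonzero point of $X$} \iff |F|>m.
\end{equation}

Finite local cohomology can be tested at the points of $X$. This is a standard
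fact, valid for every graded quotient of $S$ and its zero set (compare
\cite{CST}). For completeness we derive it from local duality after the proof of
the theorem.

\begin{lemma} \label{points}
Let $e$ be an integer. Then $H^i_\m(R)$ is finite-dimensional for all $i<e$ if
and only if $\depth R_p\geq e$ for all nonzero $p\in X$.
\end{lemma}

The next lemma computes these depths. It begins with the familiar localization
formula for face rings, which is also used in \cite[Section 6]{MNS}.

\begin{lemma} \label{local}
Let $p\in X$ be nonzero, and set $F=s(p)$ and $r=|F|-m$. Then $R_p$ is
isomorphic to the localization of the polynomial ring
$\field[\lk F][y_1,\dots,y_r]$ at its irrelevant ideal. In particular,
$$\depth R_p=\depth\field[\lk F]+|F|-m.$$
\end{lemma}

\proof
The variables $x_j$ with $j\in F$ are units in $S_p$. Deleting them from the
generators of $I_\Delta$ gives $I_\Delta S_p=I_{\lk F}S_p$.

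By (\ref{supports}) we have $|F|>m$, so by (\ref{rank}) the forms
$\theta_1,\dots,\theta_m$ are linearly independent modulo the variables $x_j$
with $j\notin F$. Choose linear forms $z_1,\dots,z_r$ that complete the
$\theta$'s and these variables to a basis of the linear forms, and set
$y_i=z_i-z_i(p)$. Then
$$
x_j \ (j\notin F), \qquad y_1,\dots,y_r, \qquad \theta_1,\dots,\theta_m
$$
are affine coordinates on $\field^n$ with origin $p$. The ring $R_p$ is the
quotient of $S_p$ by $I_{\lk F}$, whose generators involve only the first group
of coordinates, and by the third group of coordinates. This is the asserted
isomorphism. The depth formula follows since $y_1,\dots,y_r$ is a regular
sequence.
\endproof

\smallskip\noindent {\it Proof of Theorem \ref{main}: \ }
If $m\geq d$, then $R$ has Krull dimension zero and no face has dimension $m$ or
more, so both conditions hold. If $m<d$, then $R$ has Krull dimension $d-m$.
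Applying Lemma \ref{points}, Lemma \ref{local}, (\ref{links}), and
(\ref{supports}), in this order, we obtain
\begin{align*}
& \mbox{$R$ has finite local cohomology} \\
& \iff \depth R_p\geq d-m \ \mbox{ for all nonzero } p\in X \\
& \iff \depth\field[\lk s(p)]\geq d-|s(p)| \ \mbox{ for all nonzero } p\in X \\
& \iff \mbox{every face containing the support of a nonzero $p\in X$ is
nonsingular} \\
& \iff \mbox{every face with more than $m$ vertices is nonsingular.}
\end{align*}
The last line says that the singularity dimension is less than $m$.
\endproof

\smallskip\noindent {\it Proof of Lemma \ref{points}: \ }
Let $E^i=\Ext^{n-i}_S(R,S)$, a finitely generated graded module supported in $X$.
By Theorem \ref{duality}(a), $H^i_\m(R)$ is finite-dimensional if and only if
$E^i$ is, that is, if and only if $E^i_p=0$ for all nonzero $p\in X$. Now
$E^i_p=\Ext^{n-i}_{S_p}(R_p,S_p)$ and $S_p$ is regular of dimension $n$. So by
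Theorem \ref{duality}(b), $E^i_p$ vanishes for all $i<e$ exactly when
$\depth R_p\geq e$.
\endproof

The same proof gives the version for nonpure complexes stated in \cite{MNS}.
Purity was used only in deriving (\ref{links}), and that derivation needs only
that all facets containing $F$ have $d$ vertices. Each side of (\ref{links})
forces this. The left side makes $\field[\lk F]$ Cohen--Macaulay of dimension
$d-|F|$, and Cohen--Macaulay complexes are pure. For the right side, note that a
facet $G$ with $|G|<d$ is singular, because
$\tilde H^{-1}(\lk G;\field)=\tilde H^{-1}(\{\emptyset\};\field)=\field$.

\end{document}
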